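\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\fold}{\widehat{\mathcal{N}}}
\newcommand{\pre}[1]{{}^{\bullet}#1}
\newcommand{\post}[1]{#1^{\bullet}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\fpt}{\textsc{Fpt}}
\newcommand{\Ffin}{F_{\mathrm{fin}}}
\newcommand{\Finf}{F_{\mathrm{inf}}}

\begin{document}
\title{An elementary proof of tractability for\\
$1$-safe Petri nets with small vertex cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Praveen and Lodaya proved that model checking Monadic Second Order (MSO)
formulas on $1$-safe Petri nets is fixed parameter tractable in the formula
size and the vertex cover number of the flow graph. We give a short proof whose
only outside ingredient is B\"uchi's translation of formulas into automata.
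Merging interchangeable places yields a small net in which the number of
surplus tokens never grows. A pigeonhole argument and repeated halving then
decide whether a counterexample exists. The proof needs no rewriting of net
runs, no flow equations and no appeal to Lenstra's integer programming
algorithm. It also allows self loops to be left uncovered.
\end{abstract}

\section{Introduction}

A $1$-safe Petri net can have exponentially many reachable markings, and most
questions about its behaviour are \textsc{Pspace}-hard \cite{Esp98}. Praveen
and Lodaya \cite{PL11} asked which restrictions on the structure of the net
make such questions easier. They proved hardness results for treewidth and
benefit depth, and found an efficient algorithm for nets with a small vertex
cover. This paper is about the last result.

\paragraph{Parameterized complexity.}
A problem whose instances $I$ carry a parameter $\kappa$ is \emph{fixed
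parameter tractable} (\fpt) when it can be decided in time
$f(\kappa)\,\mathit{poly}(|I|)$ with $f$ computable \cite{DF99}. We may
therefore search exhaustively through any object whose size is computably
bounded in terms of $\kappa$. We may not spend time $|I|^{f(\kappa)}$.

\paragraph{Results.}
\begin{itemize}
\item We give an elementary proof of the main theorem of \cite{PL11}: MSO model
  checking over all maximal runs, finite and infinite, is \fpt{} in the vertex
  cover number and the formula size (Theorem~\ref{thm:main}).
\item In \cite{PL11}, a place that is both an input and an output of some
  transition has to belong to the cover. Our proof does not need this, so it
  works for a parameter that is never larger.
\end{itemize}

\paragraph{Perspective.}
The proof in \cite{PL11} groups the places outside the cover by interface,
chooses a representative of each group, and rewrites runs so that new tokens go
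to the representatives. The rewritten runs are matched with those of a
purpose-built \emph{edge constrained automaton}. An Euler-type theorem turns
paths into flow equations, and these are solved by integer programming in fixed
dimension \cite{Len83}.

We replace each group by a single place holding all its tokens. The result is
an ordinary Petri net that matches the given one step for step, so nothing has
to be rewritten. Splitting its markings into support and surplus turns model
checking into a question about the weights of walks in a small graph, with one
numerical condition for both deadlocks and infinite runs. Two counting lemmas,
each proved in a few lines, answer that question.

\paragraph{Related work.}
The argument of \cite{PL11} is the only earlier proof we know. From it we take
the notion of interface, the observation behind Lemma~\ref{lem:fold}(b), and
the plan of counting initial tokens along a product with the formula automaton.
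Grouping the vertices outside a cover is a standard technique
\cite{FLMRS08}, as is replacing identical components by a counter \cite{GS92}.

Both counting lemmas are known, and we prove them in full.
Lemma~\ref{lem:short} is the regular case of Parikh's theorem \cite{Par66}, in
essentially the form given by To \cite[Lemma 4.2]{To10}; Kopczy\'nski and To
\cite{KT10} obtain much sharper results. Lemma~\ref{lem:halve} is the
digit-by-digit treatment of linear equations, which goes back to B\"uchi
\cite{Buc60} and is explicit in Boudet and Comon \cite{BC96}. Jansen and
Rohwedder \cite{JR18} give a faster algorithm that is also based on halving.

\section{Preliminaries}

Vectors are compared coordinatewise, and a set is identified with its $0/1$
characteristic vector. The \emph{support} $\supp(v)$ of a vector is the set of
its nonzero coordinates. For a set $W$ of vectors, $\gen{W}$ is the set of
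finite sums of elements of $W$, with repetitions and the empty sum allowed. For
a set $X$ of coordinates, $E(X)$ is the set of corresponding unit vectors. Thus
$\gen{E(X)}$ consists of the nonnegative integer vectors with support contained
in $X$.

\subsection{Petri nets}

A Petri net $\net$ has a finite set $P$ of places, finitely many transitions,
and an initial marking $M_0$. A \emph{marking} is a vector in $\N^P$. Each
transition $t$ has inputs $\pre t\subseteq P$ and outputs $\post t\subseteq P$,
and it \emph{touches} the places of $\pre t\cup\post t$. It is \emph{enabled}
at $M$ if $\pre t\le M$, and then gives the \emph{step}
$M\to M-\pre t+\post t$. A marking that enables nothing is \emph{dead}. Two
facts follow at once:
\begin{itemize}
\item $M$ and $\supp(M)$ enable the same transitions;
\item if $M\to M'$ and $r\in\N^P$, then $M+r\to M'+r$.
\end{itemize}
A \emph{run} is a sequence $M_0\to M_1\to\cdots$ of steps from the initial
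marking. It is \emph{maximal} if it is infinite or ends in a dead marking. The
net is \textbf{$1$-safe} if no reachable marking has an entry above $1$. As in
\cite{PL11}, the input net is assumed to be $1$-safe.

\subsection{Logics}

We use MSO logic over the ordered positions of a run, where the atom $p(x)$
says that place $p$ is marked at position $x$. Let $P_\phi$ be the set of
places named in a sentence $\phi$. Whether a run $M_0M_1\cdots$ satisfies
$\phi$ is determined by its \emph{word}, whose $i$th letter is
$\supp(M_i)\cap P_\phi$. The net is a \emph{model} of $\phi$ if all its maximal
runs satisfy $\phi$. A maximal run that violates $\phi$ is a
\emph{counterexample}.

By B\"uchi's theorems \cite{Buc60,Buc62}, we can compute from $\phi$ a
nondeterministic automaton over the alphabet $2^{P_\phi}$, with state set $Q$,
transition relation $\delta$ and sets $\Ffin,\Finf\subseteq Q$, such that
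\begin{itemize}
\item a finite word violates $\phi$ iff some computation on it ends in $\Ffin$;
\item an infinite word violates $\phi$ iff some computation on it visits
  $\Finf$ infinitely often.
\end{itemize}
This is the disjoint union of the usual two automata for $\lnot\phi$. We call
such computations \emph{accepting}.

\subsection{Parameters}

The \textbf{flow graph} of $\net$ has vertex set $P$, and joins two distinct
places if some transition touches both. So $C\subseteq P$ is a \textbf{vertex
cover} exactly when \emph{every transition touches at most one place outside
$C$}. The \textbf{vertex cover number} $k$ is the least size of such a set. The
flow graph of \cite{PL11} has self loops in addition, which can only increase
this number.

A cover of size at most $2k$ can be found greedily. Start from $C=\emptyset$
and, while some transition touches two places outside $C$, add both to $C$. The
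added pairs are disjoint, and every cover meets each of them.

\section{Vertex cover, folding and model checking}

Consider a machine that takes parts alternately from two stocks. Its places are
$a,b,x_1,\dots,x_r,y_1,\dots,y_s$, and all but $b$ are initially marked. Its
transitions are $\{a,x_i\}\to\{b\}$ and $\{b,y_j\}\to\{a\}$, so $\{a,b\}$ is a
vertex cover. Seen from $a$ and $b$, the $x_i$ act as one place with $r$ tokens
and the $y_j$ as one place with $s$ tokens. The machine stops in $a$ iff
$r\le s$, so these numbers cannot be cut off at a threshold. We will keep them
as a target vector, outside the state space that we search.

\subsection{Folding the net}

Fix a $1$-safe net $\net$, a sentence $\phi$ and a vertex cover $C$ with
$|C|\le 2k$. Put $S=C\cup P_\phi$. The \textbf{interface} of a place
$p\notin S$ is the set of pairs $(\pre t,\post t)$, for $t$ touching $p$, in
which $p$ has been renamed to a fixed symbol $*$. Places with the same
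interface are \emph{twins}. Thus, if $t$ touches $p\notin S$ and $p'$ is a twin
of $p$, then $\net$ has a transition $t[p']$ that is $t$ with $p'$ in place of
$p$.

Partition $P$ into the classes of twins and the singletons $\{p\}$ for
$p\in S$, identifying $\{p\}$ with $p$. Let $K$ be the set of classes. An
interface is a set of pairs of subsets of $C\cup\{*\}$, so
\begin{equation}\label{eq:size}
|K|\le 2k+|\phi|+2^{4^{2k+1}}.
\end{equation}

\begin{definition}[Folded net]
Let $h:\N^P\to\N^K$ add up the entries in each class. The net $\fold$ has
places $K$ and initial marking $m_0=h(M_0)$. Its transitions are the distinct
input--output pairs $h(t)=(h(\pre t),h(\post t))$, for $t$ a transition of
$\net$.
\end{definition}

A transition touches at most one place of each class, so $h(t)$ is indeed a
pair of subsets of $K$. Also $h(t[p'])=h(t)$. The folded net need not be
$1$-safe.

\begin{lemma}\label{lem:fold}
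Let $M$ be a reachable marking of $\net$ and let $m=h(M)$.
\begin{enumerate}
\item[(a)] $m\to m'$ in $\fold$ iff $m'=h(M')$ for some step $M\to M'$ of
  $\net$.
\item[(b)] If $m\to m'$, then $m'(c)\le\max(m(c),1)$ for every $c\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $h$ is additive, it maps steps to steps. Conversely, let $h(t)$ lead
from $m$ to $m'$. The inputs of $t$ in $S$ are marked in $M$. If $t$ has an
input $p\notin S$, then some place $p'$ in the class of $p$ is marked in $M$,
and we replace $t$ by $t[p']$. Now $t$ is enabled at $M$, and it leads to a
marking with image $m'$.

(b) By (a), $m'=h(M')$, where some $t$ leads from $M$ to $M'$. For $c\in S$ the
claim follows from $1$-safety. Suppose it fails for a class $c$ of twins. A
step adds at most one token to $c$, so some $p'\in c$ is marked in $M$, and $t$
has an output in $c$ but no input in $c$. Then $t[p']$ has the same inputs as
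$t$. It is enabled at $M$ and puts a second token on $p'$, which is impossible.
\qed
\end{proof}

By (a) and induction, the runs of $\fold$ are exactly the images of the runs of
$\net$, and a reachable $M$ is dead iff $h(M)$ is dead. A run and its image
have the same word, because $P_\phi\subseteq S$. Hence \emph{$\net$ has a
counterexample iff $\fold$ has one}.

\subsection{Counterexamples and weighted walks}

Write a marking of $\fold$ as $m=X+e$ with $X=\supp(m)$, and call $e$ its
\textbf{surplus}. Since $e(c)=\max(m(c),1)-1$, Lemma~\ref{lem:fold}(b) says
that \emph{the surplus never increases along a run}. Let $m_0=X_0+e_0$ be this
splitting of the initial marking. Then $e_0$ is zero on $S$.

The next graph keeps only $X$ and the automaton state. An edge fires a
transition and then draws some tokens from the surplus. Its weight records the
tokens drawn.

\begin{definition}[Support graph]
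The graph $H$ has the vertices $(X,q)$ with $X\subseteq K$ and $q\in Q$. For
$w\in\N^K$, it has an edge of weight $w$ from $(X,q)$ to $(Y,q')$ if
\[
X\to Y-w\ \text{ is a step of }\fold
\qquad\text{and}\qquad (q,\,Y\cap P_\phi,\,q')\in\delta .
\]
The weight $\wt(\pi)$ of a walk $\pi$ is the sum of its edge weights. A vertex
$(X,q)$ is \emph{initial} if $X=X_0$ and some computation on the one-letter
word $X_0\cap P_\phi$ ends in $q$. It is \emph{final} if
\begin{enumerate}
\item[(i)] $q\in\Ffin$ and $X$ is dead, or
\item[(ii)] $q\in\Finf$ and $(X,q)$ lies on a nonempty closed walk of weight
  $0$.
\end{enumerate}
\end{definition}

Markings are nonnegative, so $w\le Y$ and every edge weight is a $0/1$ vector.

\begin{lemma}\label{lem:walk}
The net $\fold$ has a counterexample iff $H$ has a walk $\pi$ from an initial
vertex to a final vertex $(X,q)$ with $e_0\in\wt(\pi)+\gen{E(X)}$.
\end{lemma}
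\begin{proof}
Let $m_0m_1\cdots$ be a counterexample, and split $m_i=X_i+e_i$ into support
and surplus. Fix an accepting computation on its word, and let $q_i$ be the
state after the letter $X_i\cap P_\phi$. Put $w_i=e_{i-1}-e_i\ge0$. The
transition leading from $m_{i-1}$ to $m_i$ is also enabled at $X_{i-1}$, where
it leads to $m_i-e_{i-1}=X_i-w_i$. So the pairs $(X_i,q_i)$ form a walk from an
initial vertex, with edge weights $w_i$. Its first $i$ edges have total weight
$e_0-e_i$, and $e_i\in\gen{E(X_i)}$. It is therefore enough to find a final
vertex on this walk. If the run is finite, the last vertex satisfies (i). If it
is infinite, the non-increasing sequence $e_i$ is eventually constant. From
then on all weights are $0$, and some vertex with $q_i\in\Finf$ repeats. That
vertex satisfies (ii).

Conversely, let $\pi$ be as in the statement. If its last vertex satisfies
(ii), prolong $\pi$ by repeating the closed walk of weight $0$ forever. Let
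$(X_0,q_0),(X_1,q_1),\dots$ be the vertices and $w_1,w_2,\dots$ the edge
weights, and put $r_i=e_0-w_1-\dots-w_i$. As $\wt(\pi)\le e_0$, we have
$0\le r_i\le e_0$. Adding $r_{i-1}$ to the step $X_{i-1}\to X_i-w_i$ gives
\[
X_{i-1}+r_{i-1}\ \to\ X_i+r_i ,
\]
so the markings $X_i+r_i$ form a run of $\fold$. Each $r_i$ is zero on
$P_\phi$, because $e_0$ is. Hence the run has the letters $X_i\cap P_\phi$, and
the states $q_i$ give an accepting computation on its word. If the run is
infinite, it is maximal. If it is finite, (i) holds and the last $r_i$ lies in
$\gen{E(X)}$. The last marking then has support $X$ and is dead, so the run is
maximal in this case too. \qed
\end{proof}

\subsection{Short walks and halving}

Let $n=2^{|K|}|Q|$ be the number of vertices of $H$. Call a walk \emph{short}
if it has at most $n^2$ edges. For a walk $\pi$, let $Z(\pi)$ be the set of
weights of the short closed walks of $H$ that start at a vertex of $\pi$.

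\begin{lemma}\label{lem:short}
A vector is the weight of a walk from $v$ to $v'$ iff it lies in
$\wt(\pi)+\gen{Z(\pi)}$ for some short walk $\pi$ from $v$ to $v'$.
\end{lemma}
\begin{proof}
Closed walks starting on $\pi$ can be spliced into $\pi$ any number of times,
which gives one direction. For the other, take a walk $v_0v_1\cdots$ that is
not short. The pair $(v_i,\,|\{v_0,\dots,v_i\}|)$ has at most $n^2$ possible
values, so it is the same at two positions $0\le i<j\le n^2$. The segment
between them is a short closed walk within $\{v_0,\dots,v_i\}$. Cutting it out
changes neither the endpoints of the walk nor its set of vertices. Repeat until
a short walk $\pi$ remains. Every removed segment starts at a vertex of $\pi$,
so its weight is in $Z(\pi)$. \qed
\end{proof}

\begin{lemma}\label{lem:halve}
Given $W\subseteq\{0,\dots,a\}^d$ and $u\in\mathbb{Z}^d$, deciding whether
$u\in\gen{W}$ is \fpt{} with parameters $a$ and $d$.
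\end{lemma}
\begin{proof}
Let $D$ be the set of sums of subsets of $W$, and $b$ the largest entry
occurring in $D$. Both $|D|$ and $b$ are computably bounded in terms of $a$ and
$d$. Splitting each multiplicity into its parity and an even part shows that
$\gen{W}=\{z+2v: z\in D,\ v\in\gen{W}\}$. Compute the sets
\[
U_0=\{u\}\cap\N^d,\qquad
U_{i+1}=\{(v-z)/2: v\in U_i,\ z\in D\}\cap\N^d .
\]
By the identity above, $U_i$ meets $\gen{W}$ iff $U_{i+1}$ does. By induction,
every $v\in U_i$ satisfies $u_j/2^i-b\le v_j\le u_j/2^i$ in each coordinate
$j$. So $|U_i|\le(b+1)^d$. After logarithmically many rounds, $2^i$ exceeds all
entries of $u$, and then $U_i\subseteq\{0\}$. At that point $u\in\gen{W}$ iff
$U_i\neq\emptyset$. \qed
\end{proof}

\begin{theorem}\label{thm:main}
Deciding whether a $1$-safe net $\net$ is a model of an MSO sentence $\phi$ is
\fpt{}, with the vertex cover number $k$ of the flow graph and the size of
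$\phi$ as parameters.
\end{theorem}
\begin{proof}
Compute $C$, the interfaces, $\fold$ and $e_0$ in polynomial time. Then
construct the automaton and $H$, and find the initial and final vertices. By
\eqref{eq:size}, the size of $H$ is bounded by a computable function of $k$ and
$|\phi|$. By Lemmas~\ref{lem:fold}, \ref{lem:walk} and~\ref{lem:short}, $\net$
has a counterexample iff
\[
e_0-\wt(\pi)\ \in\ \gen{Z(\pi)\cup E(X)}
\]
for some short walk $\pi$ from an initial vertex to a final vertex $(X,q)$.
List these walks and their sets $Z(\pi)$ by exhaustive search in $H$. Test each
condition by Lemma~\ref{lem:halve}, with $a=n^2$ and $d=|K|$. \qed
\end{proof}

Once the net is folded, its size matters only through the entries of $e_0$.
These are at most $|P|$, so each test takes $O(\log|P|)$ rounds. We have not
optimized the dependence on the parameters. It is elementary in $k$ and in the
size of the automaton, and the only non-elementary step is the translation of
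$\phi$.

\section{Conclusion}

The two hypotheses of the theorem play separate roles. A small vertex cover
makes the folded net small, and $1$-safety keeps its surplus from growing. What
remains is to test one vector against the weights of walks in a small graph.

The logic enters only through its automaton. The proof therefore applies
unchanged to Linear Temporal Logic and to any other logic with an effective
translation into automata on finite and infinite words. It does not address the
question about branching time logics raised in \cite{PL11}.

\end{document}
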